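\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
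\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Paff}{P^{\mathrm{aff}}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Selmer groups of Prym surfaces via a Clifford algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Laga's theorems on the Prym surfaces of the curves $y^4+p_2xy^2+p_6y^2=x^3+p_8x+p_{12}$: the Selmer group of the $(1,2)$-polarization has average size $3$, and the $2$-Selmer group has average size at most $5$.

The main step constructs, from a Clifford algebra, a polynomial map from a space of $3\times 3$ Lax matrices to the relevant representation of $\Sp_6\times\SL_2$. This map supplies both the orbit parametrization and the integral representatives. The group $E_6$, compactified Prym varieties and N\'eron models are not needed.
\end{abstract}

\tableofcontents

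\section{Introduction}

\subsection{Context}

For an isogeny $\phi\colon A\to A'$ of abelian varieties over $\Q$, the Selmer group $\Sel_\phi A$ consists of the classes in $\HH^1(\Q,A[\phi])$ that come from $A'(\Q_\nu)$ at every place $\nu$. Bhargava and Shankar \cite{BS} found the average size of the $2$-Selmer group of elliptic curves by counting binary quartic forms. Laga \cite{Laga} carried their method over to a family of abelian surfaces with a polarization of type $(1,2)$.

His proof deduces an orbit parametrization for a representation of type $F_4$ from his earlier one for $E_6$ \cite{LagaE6}. It finds integral representatives by deforming inside a compactified Prym variety, and its lower bound uses the component groups of N\'eron models. Later work has extended these methods to other gradings \cite{LagaADE,LR,Oller} and has axiomatized the counting \cite{BSW}, but we know of no other proof for this family. The purpose of this paper is to give a simpler one.

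\subsection{Statement of results}

Let $\mathcal{E}$ be the set of $b=(p_2,p_6,p_8,p_{12})\in\Z^4$ for which the plane quartic
\[
C_b\colon\ y^4+p_2xy^2+p_6y^2=x^3+p_8x+p_{12}
\]
is smooth. Its quotient by $\tau(x,y)=(x,-y)$ is an elliptic curve $E_b$. Write $J_b$ for the Jacobian of $C_b$ and $P_b$ for the kernel of the norm $J_b\to E_b$. The principal polarization of $J_b$ restricts to a polarization $\rho\colon P_b\to P_b^\vee$ of type $(1,2)$.

Let $\mathcal{F}\subset\mathcal{E}$ be a nonempty subset cut out by finitely many congruence conditions, for instance $\mathcal{E}$ itself. Put $\mathcal{F}_{<X}=\{b\in\mathcal{F}: \max|p_i|^{1/i}<X\}$. The main results of \cite{Laga} are the following.

\begin{theorem}\label{thm:rho}
$\displaystyle\lim_{X\to\infty}\frac{1}{\#\mathcal{F}_{<X}}\sum_{b\in\mathcal{F}_{<X}}\#\Sel_\rho P_b=3$.
\end{theorem}

\begin{theorem}\label{thm:two}
$\displaystyle\limsup_{X\to\infty}\frac{1}{\#\mathcal{F}_{<X}}\sum_{b\in\mathcal{F}_{<X}}\#\Sel_2P_b\le5$.
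\end{theorem}

\subsection{Methods}

We keep Laga's plan. Factor $[2]=\hat\rho\circ\rho$. Elements of $\Sel_{\hat\rho}P_b^\vee$ are counted in a space $V^\star$ of binary quartic forms with two extra coordinates. Elements of $\Sel_2P_b$ with nonzero image in that group are counted in a $28$-dimensional representation $V$. The bigonal construction exchanges $\rho$ and $\hat\rho$. We also borrow from \cite{Laga} the use of monodromy to recognize subgroups of a stabilizer, and the two reasons for which a vector in the cusp can be discarded. No result of that paper is assumed.

The difference lies in how orbits are produced. A point of $P_b$ off the theta divisor determines a $3\times3$ matrix polynomial, and these matrices form an affine space $S$ of dimension $6$. An explicit module over a Clifford algebra lifts the evident map $S\to V^\star$ to a polynomial map $\sigma\colon S\to V$. This has three consequences.
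\begin{enumerate}
\item Pulling back an orbit along $\sigma$ gives a cover of $P_b$, which turns out to be $[2]$. This is the orbit parametrization.
\item For large $p$, every class in $P_b(\Q_p)/2P_b(\Q_p)$ contains a point whose matrix is integral. Applying $\sigma$ gives an integral representative.
\item When the binary quartic has squarefree discriminant, there are no more integral orbits than soluble ones. So the two sets agree, which is the local fact needed for the lower bound.
\end{enumerate}
A compactness argument handles the small primes. The cusp is controlled by one convex inequality, which we check at six points.

Several tools come from elsewhere. The matrix polynomial is Perelomov's Lax matrix for the Clebsch system \cite{Per}; see \cite{Haine} for Prym surfaces in this setting and \cite{Beau} for the passage from line bundles to matrices. The Clifford algebra is the one attached to a binary quartic in \cite{HH,Fisher}. Twisting by $\tau c-c$ to change $h^0$ is a device of Mumford \cite{MumTheta}. Moving a point within its class modulo $2$ to obtain integrality occurs in \cite{BG}. The count is Bhargava's averaging method in adelic form, as in \cite{Poonen}. Apart from standard algebraic geometry and the arithmetic of algebraic groups, we quote the invariant theory of Kostant and Rallis (Proposition \ref{prop:KR}) and one estimate for binary quartic forms (Proposition \ref{prop:BS}). Both are also used in \cite{Laga}.

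\subsection{Organization}

Section \ref{sec:rep} describes $V^\star$ and $V$, and \S\ref{sec:geom} attaches Lax matrices to points of $P_b$. The map $\sigma$ and the parametrization are obtained in \S\ref{sec:orbits}, and integral representatives in \S\ref{sec:int}. We count in \S\ref{sec:count} and conclude in \S\ref{sec:proof}.

\subsection{Notation}

Let $B$ be affine $4$-space with coordinates $p_2,p_6,p_8,p_{12}$, where $p_i$ has weight $i$. Put
\[
f=x^3+p_8x+p_{12},\qquad \ell=p_2x+p_6,\qquad g=f+\ell^2/4 .
\]
Then $C_b$ is $y^4+\ell y^2=f$ and $E_b$ is $(y+\ell/2)^2=g$. By the Jacobian criterion, $C_b$ is smooth exactly over $B^\circ=\{\disc f\cdot\disc g\ne0\}$. A superscript $\circ$ denotes restriction to $B^\circ$, and a subscript $b$ denotes a fibre. In a quotient of $R[x]$ by a monic cubic, $\lambda$ denotes the coefficient of $x^2$; the pairing $\lambda(aa')$ is perfect. The letter $k$ denotes a field of characteristic zero, and $\omega$ a symplectic form.

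\section{Representation theory}\label{sec:rep}

\subsection{The representation $V^\star$}

Let $U_0$ be a symplectic plane over $\Q$ and $N=\mathfrak{sl}(U_0)$. Put $\ip{a,a'}=\frac12\tr(aa')$ and $a\times a'=\frac12[a,a']$, and let $G^\star=\PGL_2=\SO(N)$. Every skew-adjoint operator on $N$ has the form $a\times{}$. For self-adjoint $D$, the usual identities for cross products read
\begin{equation}\label{eq:cross}
\begin{aligned}
\det(D+a\times{})&=\det D-\ip{Da,a},\\
\ip{\adj(D)(a\times a'),a\times a'}&=\ip{Da,a'}^2-\ip{Da,a}\ip{Da',a'}.
\end{aligned}
\end{equation}

Let $V^\star$ be the space of pairs $(\ell,A)$, where $\ell=p_2x+p_6$ and $A$ is a self-adjoint operator on $N$ of trace zero. Setting $f=\det(x-A)$ defines $\pi\colon V^\star\to B$. It is homogeneous when $A$ is given weight $4$. The weights of $V^\star$ then add up to $28$, as do those of $B$.

For $u\in U_0$ let $n_u=\omega(u,\cdot)u\in N$. The formula $Q_A(u)=\ip{An_u,n_u}$ identifies the operators $A$ with binary quartic forms. Up to constants, $p_8$, $p_{12}$ and $\disc f$ are the classical invariants $I$, $J$ and the discriminant of $Q_A$. Call $(\ell,A)$ \emph{distinguished} over $k$ if $Q_A$ has a root in $\mathbb{P}^1(k)$. The next lemma is well known; compare \cite{BG}.

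\begin{lemma}\label{lem:star}
Let $b\in B^\circ(k)$ and $(\ell,A)\in V_b^\star(k)$. The $G^\star(k)$-orbit of $A$ is determined by the triple $(N,\ip{\,,},A)$ up to similarity. The stabilizer is the group of order $4$ of even sign changes on the eigenlines of $A$. The pair is distinguished if and only if its triple is similar to $(k[x]/f,\lambda(aa'),x)$.
\end{lemma}

\begin{proof}
The group of similitudes of $N$ is $\mathbb{G}_m\times\SO(N)$, which gives the first claim. The second is clear. The pair is distinguished if and only if $\ip{n,n}=\ip{An,n}=0$ for some $n\neq0$. In an orthonormal eigenbasis over $\bar k$, these equations force all three coordinates of $n$ to be nonzero. So $n$ generates $N$ over $k[x]/f$, and $a\mapsto\ip{an,n}$ is a multiple of $\lambda$. Conversely, take $n=1$.
\end{proof}

\subsection{The representation $V$}

Let $U$ be a symplectic space of dimension $6$, and $W$ the kernel of the contraction $\bigwedge^3U\to U$. It is an irreducible symplectic representation of $\Sp(U)$ of dimension $14$. Put
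\[
V=U_0\otimes W,\qquad G=(\SL(U_0)\times\Sp(U))/\mu_2 .
\]
The product of the symplectic forms is a symmetric form $(\,,)$ on $V$. The pair $(G,V)$ arises from the split involution of $F_4$, so the results of Kostant and Rallis apply \cite{KR}; see also \cite{RLYG} and \cite[\S\S2--3]{Thorne}.

\begin{proposition}\label{prop:KR}
\begin{enumerate}
\item The ring $\Q[V]^G$ is freely generated in degrees $2,6,8,12$. The quotient map has a section $\kappa$ over $\Q$, which commutes with scaling up to the action of a cocharacter of $G$.
\item Over $\bar k$, the space $V$ contains a Cartan subalgebra $\mathfrak{c}$ of $F_4$. Its pointwise stabilizer in $G$ is $\Lambda/2\Lambda$, where $\Lambda$ is the coroot lattice. Its normalizer acts on $\mathfrak{c}$ and on $\Lambda/2\Lambda$ through the whole Weyl group $\mathcal{W}$, and $\mathfrak{c}/\mathcal{W}=V/\!/G$.
\item A vector with closed orbit and finite stabilizer lies in a unique conjugate of $\mathfrak{c}$. It is regular there, and its stabilizer fixes that subspace pointwise.
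\end{enumerate}
\end{proposition}

\subsection{Clifford maps}

Given a linear map $\mu$ from $N$ to an associative algebra, define an element $\Omega$ of the algebra by
\[
\frac16\sum_{w\in S_3}\operatorname{sgn}(w)\,\mu(a_{w1})\mu(a_{w2})\mu(a_{w3})=\ip{a_1,a_2\times a_3}\,\Omega .
\]
If $\mu$ takes values in $\mathfrak{sl}_2=N$, then $\Omega=\det\mu$.

\begin{definition}
A linear map $\mu\colon N\to\mathfrak{sp}(U)$ is a \emph{Clifford map} over $(\ell,A)\in V^\star$ if there is an operator $T$ on $U$ with
\begin{equation}\label{eq:cliff}
\mu(a)^2=\ip{Aa,a}-\ip{a,a}T,\qquad 2\Omega=\ell(T),\qquad \det(x-T)=g^2 .
\end{equation}
Its invariants are $b=\pi(\ell,A)$.
\end{definition}

The map $\mu$ determines $A$ and $T$. It also determines $\ell$ when $b\in B^\circ$.

\begin{lemma}\label{lem:rigid}
Over $\bar k$, any two Clifford maps with the same invariants $b\in B^\circ$ are $G$-conjugate. The stabilizer of each has order $32$.
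\end{lemma}

\begin{proof}
By Lemma \ref{lem:star}, it suffices to show that $\Sp(U)$ acts transitively on the Clifford maps over a fixed $(\ell,A)$, with stabilizers of order $8$. The first relation shows that $T$ is self-adjoint and commutes with $\mu(N)$. Its generalized eigenspaces are therefore orthogonal symplectic planes $U_1,U_2,U_3$. A self-adjoint operator on such a plane is scalar, so $T$ acts on $U_i$ by a root $\theta_i$ of $g$. All such decompositions of $U$ are conjugate.

The component $\mu_i\colon N\to\mathfrak{sl}(U_i)$ pulls the quadratic form back to $\ip{(A-\theta_i)a,a}$ and has determinant $\ell(\theta_i)/2$. At least two members of an eigenbasis of $A$ have nonzero norm for this form. The group $\SL(U_i)/\{\pm1\}=\SO_3$ permutes their possible images simply transitively. The image of the third is then fixed by orthogonality and the determinant.
\end{proof}

For $v\in V$ define $\mu_v\colon N\to\mathfrak{sp}(U)$ by $\tr(\mu_v(a)Y)=-\frac14((a\otimes Y)v,v)$ for all $Y\in\mathfrak{sp}(U)$. If $w\in W$ is the contraction of $v$ with $u\in U_0$, this gives
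\begin{equation}\label{eq:moment}
\tr(\mu_v(n_u)Y)=-\tfrac14\,\omega(Yw,w).
\end{equation}

\begin{proposition}\label{prop:mu}
There is a homogeneous equivariant polynomial map $r\colon V\to V^\star$ such that $\mu_v$ is a Clifford map over $r(v)$. The composite $\pi\colon V\to B$ is the quotient by $G$. For $b\in B^\circ(\bar k)$, the fibre $V_b$ is one orbit, with stabilizer $\Lambda/2\Lambda$. Every Clifford map with invariants $b$ equals $\mu_v$ for exactly two vectors $\pm v$.
\end{proposition}

\begin{proof}
We first compute over $\mathbb{C}$ on a four-dimensional subspace, the normal form for $2\times2\times2\times2$ tensors of \cite{VDDV}. (For the relation of such tensors to $V$, see \cite{BH}.) Split $U$ into orthogonal planes $U_1,U_2,U_3$, so that $V\supset(U_0\otimes U_1)\otimes(U_2\otimes U_3)$. Identify each bracket with the $2\times2$ matrices, with $(M,M)=2\det M$. In each bracket the two copies of $\mathfrak{sl}_2$ act by $M\mapsto YM$ and $M\mapsto-MY$. Let $q_0=1,q_1,q_2,q_3$ be the quaternion units, and take
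\[
v=t_0\,q_0\otimes q_0+t_1\,q_1\otimes q_1+t_2\,q_2\otimes q_2+t_3\,q_3\otimes q_3 .
\]
Changing the sign of $U_i$ sends $v$ to $-v$, so $\mu_v(a)$ preserves each $U_i$. The quaternion multiplication table gives $\mu_v(q_j)|_{U_i}=z_{ij}q_j$, where for $\{j,l,m\}=\{1,2,3\}$
\[
z_{1j}=\tfrac12(t_0^2+t_j^2-t_l^2-t_m^2),\qquad z_{2j}=t_lt_m+t_0t_j,\qquad z_{3j}=t_lt_m-t_0t_j .
\]
Let $e_1,e_2,e_3$ be the first three elementary symmetric functions of $t_0^2,\dots,t_3^2$. Put $a_j=t_0^2t_j^2+t_l^2t_m^2$, $d_1=e_1^2/4-e_2$ and $d_2=-d_3=2t_0t_1t_2t_3$. Expanding gives
\[
z_{ij}^2=a_j+d_i,\qquad z_{i1}z_{i2}z_{i3}=\tfrac12e_1d_i+e_3 .
\]
So the first two relations in \eqref{eq:cliff} hold with
\[
Aq_j=(a_j-e_2/3)q_j,\quad T|_{U_i}=-d_i-e_2/3,\quad p_2=-e_1=-\tfrac14(v,v),\quad p_6=2e_3-e_1e_2/3 .
\]
Moreover $\Omega^2=-f(T)$, so $g(T)=0$. For general $t$ the $d_i$ are distinct, and so are the $a_j$. Hence the third relation holds, and $b\in B^\circ$. Finally $b$ determines $e_1$ and the $z_{1j}^2$, hence $t$, up to finitely many choices.

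By Lemma \ref{lem:rigid}, a general such $v$ has an orbit of dimension $24$. These orbits vary in a four-dimensional family, so their union is dense in $V$. For arbitrary $v$, define $T=-\frac13\sum\mu_v(a)^2$, summed over an orthonormal basis of $N$, and $p_2=-\frac14(v,v)$. Define $A$ and $p_6$ by taking traces in the first two relations. These maps are polynomial, equivariant and defined over $\Q$. By density, \eqref{eq:cliff} holds on all of $V$.

The invariants $p_2,p_6,p_8,p_{12}$ are algebraically independent, so they generate $\Q[V]^G$ by a comparison of Hilbert series. For $b\in B^\circ$, all stabilizers in $V_b$ are finite. All its orbits are therefore closed, and so there is only one. Its stabilizer has order $16$ by Proposition \ref{prop:KR}. The last claim now follows from Lemma \ref{lem:rigid}.
\end{proof}

We call $v$ \emph{distinguished} if $r(v)$ is.

\section{Geometry}\label{sec:geom}

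Over any field, the line at infinity meets $C_b$ only in one smooth point $\infty$. In particular $C_b$ is geometrically integral. The functions $x$ and $y$ have poles of orders $4$ and $3$ there, and $4\infty$ is a canonical divisor.

Let $b\in B^\circ(k)$; we often drop it from the notation. Since $C\to E$ is ramified, $E$ embeds in $J$ as $(1+\tau)J$. Moreover $P=\ker(1+\tau)$ is connected, $P^\vee=J/E$, and $\rho$ is the composite $P\to J\to J/E$, of degree $4$ \cite[\S\S1--3]{MumPrym}. Let $\hat\rho\colon P^\vee\to P$ be induced by $1-\tau$. Then $\hat\rho\rho=[2]$, so $\hat\rho$ is also self-dual of degree $4$.

\subsection{The bigonal construction}

Consider the curve $\hat C\colon(w^2+\ell)^2=-4f$, that is, $w^4+2\ell w^2=-4g$. The substitution $x=-x'/4-p_2^2/12$, $w=w'/2$ turns it into $C_{\hat b}$, where
\[
\hat\ell(x')=8\ell(x),\qquad\hat f(x')=-64g(x),\qquad\hat g(x')=-64f(x).
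\]
The map $b\mapsto\hat b$ is homogeneous and triangular with nonzero diagonal coefficients. So it is an automorphism of $B$ over $\Q$, and it preserves $B^\circ$. The following duality goes back to Pantazis \cite{Pan} and Barth \cite{Barth}.

\begin{lemma}\label{lem:bigonal}
The isogenies $\hat\rho\colon P_b^\vee\to P_b$ and $\rho\colon P_{\hat b}\to P_{\hat b}^\vee$ are isomorphic over $k$.
\end{lemma}

\begin{proof}
A point $(x,w)$ of $\hat C$ amounts to a factorization
\begin{equation}\label{eq:factor}
Y^4+\ell(x)Y^2-f(x)=(Y^2-wY+z)(Y^2+wY+z).
\end{equation}
Thus if the fibre of $C$ over $x$ is $\{\pm y,\pm y'\}$, that of $\hat C$ is $\{\pm y\pm y'\}$. Define $\alpha\colon J_{\hat b}\to J_b$ and $\alpha'\colon J_b\to J_{\hat b}$ by the correspondences
\[
(y+y')\mapsto(y)+(y'),\qquad(y)\mapsto(y+y')+(y-y').
\]
Full fibres are linearly equivalent, so both maps are anti-invariant under $\tau$, on the source and on the target. They induce maps $P_{\hat b}^\vee\to P_b$ and $P_b^\vee\to P_{\hat b}$. The composite $\alpha\alpha'$ sends $(y)$ to $2(y)+(y')+(-y')$, which is $(y)-(-y)$ plus a fibre. Hence $\hat\rho$ factors as
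\[
P_b^\vee\longrightarrow P_{\hat b}\xrightarrow{\ \rho\ }P_{\hat b}^\vee\longrightarrow P_b .
\]
Since $\deg\hat\rho=\deg\rho$, the outer maps are isomorphisms.
\end{proof}

\subsection{The theta divisor}

Let $\Theta=\{\cL\in P:\HH^0(\cL(2\infty))\ne0\}$, with its reduced structure, and $\Paff=P\setminus\Theta$.

\begin{lemma}\label{lem:theta}
Over $\bar k$, the set $\Theta$ is an irreducible curve. Every \'etale double cover of $\Paff$ extends to an \'etale cover of $P$, and $\Pic^0(P)\to\Pic(\Paff)$ is injective.
\end{lemma}

\begin{proof}
Points of $\Theta$ are given by effective divisors $D$ with $D+\tau D\sim4\infty$. Then $D+\tau D$ is cut out by a $\tau$-stable line. The line $y=0$ is excluded, because it cuts out four distinct fixed points. So $D+\tau D$ is a fibre of $x$, and \eqref{eq:factor} shows that $\Theta$ is the image of $\hat C$.

The polarization $\rho$ is therefore represented by a multiple $j\Theta$, and $j^2\Theta^2=4$. Self-intersections on an abelian surface are even, so $\Theta$ is not divisible by $2$ in $\Pic(P)$. Hence no double cover has branch locus $\Theta$. Finally, the kernel of $\Pic(P)\to\Pic(\Paff)$ is generated by the ample class $\Theta$.
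\end{proof}

\subsection{Lax matrices}

Let $S$ be the affine $6$-space of pairs $(A,\beta)$, with $A$ as before and $\beta$ a scalar. Consider the basis
\[
n=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad h=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad m=\begin{pmatrix}0&\beta\\2&0\end{pmatrix}
\]
of $N$. It satisfies $\ip{n,n}=0$, $\ip{n,m}=1$ and $n=h\times n$. Define $S\to V^\star$ by keeping $A$ and setting
\begin{equation}\label{eq:ell}
\ell(x)=\ip{(x-A)m,m}-\ip{\adj(x-A)n,n}.
\end{equation}
This has degree at most one because $\ip{n,n}=0$. By \eqref{eq:cross}, the \emph{Lax matrix} $M(y)=A+y\,(m\times{})-y^2n\ip{n,\cdot}$ satisfies
\begin{equation}\label{eq:spectral}
\det(x-M(y))=f-\ell y^2-y^4 .
\end{equation}

We attach such a matrix to a point of $\Paff$, in a way that will also work over $\Z_p$. Let $R$ be a noetherian local domain with $6\in R^\times$, and let $b\in B(R)$. Let $\cL$ be an $R$-flat coherent sheaf on $C_b$ whose fibres are torsion-free of rank one and degree zero. Suppose given a pairing $\cL\otimes\tau^*\cL\to\cO$, written $s\bar s'$, with $s'\bar s=\tau(s\bar s')$. On the $R[y]$-module $I=\Gamma(C_b\setminus\infty,\cL)$ it induces the form
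\[
H(s,s')=\lambda(s\bar s')\in R[y].
\]
Call $\cL$ \emph{Hermitian} if $H$ is perfect and if, near $\infty$, the sheaf is invertible and the pairing is perfect.

Every point of $P_b(R)$ is a Hermitian line bundle, with pairing unique up to $R^\times$. Indeed, a trivialization of $\cL\otimes\tau^*\cL$ is symmetric up to a constant, and evaluation at $\infty$ shows that the constant is $1$.

\begin{proposition}\label{prop:lax}
A Hermitian sheaf with $\HH^0(\cL(2\infty))=0$ on the closed fibre determines a point $\mathrm{Lax}(\cL)\in S(R)$ above $b$, compatibly with base change. Its triple $(N,\ip{\,,},A)$ is similar to $(I/yI,H,x)$. In particular we obtain a morphism $\mathrm{Lax}\colon\Paff\to S^\circ$ over $B^\circ$.
\end{proposition}

\begin{proof}
Since $\chi(\cL(2\infty))=0$, this sheaf has no cohomology. So $I$ has an $R$-basis with one element of each pole order $3,4,5,\dots$, each with unit leading coefficient. Let $N'$ be the span of the first three, $s_3,s_4,s_5$. Then $I=N'\otimes R[y]$. The functions $x^2$ and $x^2y$ have pole orders $8$ and $11$. Hence $H$ restricts to a perfect symmetric $R$-valued form on $N'$, with $H(s_3,s_3)=0$. After scaling $H$ by a unit we may identify $N'$ with $N$.

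Elements of $xN'$ have pole order at most $9$. So $x$ acts as $A+yA_1+y^2A_2$ with $A_2N'\subset Rs_3$. The identity $H(xs,s')=H(s,xs')$ says that $A$ and $A_2$ are self-adjoint and $A_1$ is skew-adjoint. Thus $A_1=m'\times{}$ and $A_2=c\,s_3\ip{s_3,\cdot}$ for some $m'\in N$ and $c\in R$.

As $\cL$ has rank one, the characteristic polynomial of this matrix is $f-\ell y^2-y^4$. In particular $\tr A=0$. By \eqref{eq:cross}, the coefficient of $y^4$ gives $c\ip{s_3,m'}^2=-1$. Put $n'=s_3/\ip{s_3,m'}$, so that $\ip{n',m'}=1$ and $A_2=-n'\ip{n',\cdot}$. A unique element of $\SO(N)(R)$ carries $(n',m')$ to $(n,m)$, where $2\beta=\ip{m',m'}$. The resulting point $(A,\beta)$ does not depend on the choices, since similitudes act on operators through $\SO(N)$. It lies above $b$ by \eqref{eq:spectral}.
\end{proof}

\section{Orbit parametrization}\label{sec:orbits}

\subsection{Lifting Lax matrices to $V$}

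Write $O=\Q[S]$. By Proposition \ref{prop:lax}, the generic point of $S$ lies above $B^\circ$.

\begin{lemma}\label{lem:module}
There is a Clifford map with coefficients in $O$ over the tautological point $(\ell,A)\in V^\star(O)$.
\end{lemma}

\begin{proof}
Let $\Cl$ be the Clifford algebra over $O[x]$ of the quadratic form $\ip{(A-x)a,a}$ on $N$. All products below are taken in $\Cl$. The element $\Omega$ is central, and $\Omega^2=\det(A-x)=-f$. Let $a\mapsto\bar a$ be the anti-involution equal to $-1$ on $N$. Its fixed ring is $O[x,\Omega]$, and $\Trd(a)=a+\bar a$ satisfies $\Trd(aa')=\Trd(a'a)$.

Put $n^*=\frac12(hn-nh)$ and $\xi=m+n^*$, so that $\bar\xi=-\xi$. We have $(n^*)^2=\ip{\adj(x-A)n,n}$ by \eqref{eq:cross}, and $mn^*+n^*m=2\ip{m,h\times n}\Omega=2\Omega$. So \eqref{eq:ell} says exactly that
\[
\xi^2=2\Omega-\ell .
\]
The module we want is $\mathsf{U}=\Cl/\Cl\,\xi$. Let $\mu(a)$ and $T$ be left multiplication by $a$ and $x$. The first two relations in \eqref{eq:cliff} hold on $\mathsf{U}$, because $\xi^2$ is central.

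\emph{The symplectic form.} Map $O[x,\Omega]$ to $O[x]/g$ by $\Omega\mapsto\ell/2$, and put
\[
\omega(a,a')=\lambda\bigl(\Trd(a\,\xi\,\bar a')\bigr)\in O .
\]
This form is alternating because $\bar\xi=-\xi$. It descends to $\mathsf{U}$ because $\xi^2$ maps to $0$. Each $\mu(a)$ is skew-adjoint by the trace property.

\emph{A basis.} Give $n,h,m,x$ degrees $1,2,3,4$. Then everything is graded: $\beta$ has degree $2$, and the coordinates of $A$ have degrees $2,\dots,6$. At the origin of $S$ we have $\xi=m+hn$ and
\[
n^2=m^2=0,\quad hn=-nh,\quad hm=-mh,\quad mn+nm=2h^2=-2x .
\]
There, modulo the left ideal generated by $\xi$, we have $m\equiv-hn$, and so
\[
0=m^2\equiv-mhn=hmn=2h^3-hnm\equiv2h^3+hnhn=2h^3 .
\]
By the graded Nakayama lemma, $\mathsf{U}$ is spanned over $O$ by $1,n,h,hn,h^2,h^2n$, of degrees $0,\dots,5$.

The pairing of the elements of degrees $i$ and $j$ has degree $i+j-5$. It vanishes if $i+j<5$. If $i+j=5$ it is a constant, which we compute at the origin:
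\[
\pm\lambda(\Trd(h^2n\xi))=\pm\lambda(2x^2)=\pm2 .
\]
So the Gram matrix is invertible and the six elements form a basis. The first three span a Lagrangian summand, hence $\mathsf{U}\simeq U\otimes O$ as symplectic modules.

\emph{The third relation.} Work over an algebraic closure of the fraction field of $O$, and let $\theta$ be a root of $g$. The element $\xi$ is nilpotent in the nonzero algebra $\Cl/(x-\theta,2\Omega-\ell)$, so $\mathsf{U}/(x-\theta)\mathsf{U}\neq0$. Thus all three roots of $g$ are eigenvalues of $T$. The generalized eigenspaces are symplectic, so each has dimension $2$.
\end{proof}

\begin{theorem}\label{thm:sigma}
The map $S\to V^\star$ lifts along $r$ to a polynomial map $\sigma\colon S\to V$ over $\Q$.
\end{theorem}

\begin{proof}
Let $\mu$ be as in Lemma \ref{lem:module}, and let $K$ be the fraction field of $O$. By Proposition \ref{prop:mu}, $\mu=\mu_v$ for a vector $v\in V(\bar K)$ that is unique up to sign. Hence $v=\sqrt d\,v_0$ with $d\in K^\times$ and $v_0\in V(K)$. We may take the coordinates of $v_0$ to be coprime elements of $O$. We claim that $d$ is then constant.

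Split $U$ into Lagrangians $U^+$ and $U^-$ of degrees $\pm1$. This gives gradings
\[
W=W_3\oplus W_1\oplus W_{-1}\oplus W_{-3},\qquad\mathfrak{sp}(U)=\mathfrak{g}_2\oplus\mathfrak{gl}_3\oplus\mathfrak{g}_{-2},
\]
in which $W_{\pm3}$ are lines and $\mathfrak{g}_{-2}W_3=W_1$.

Suppose that $d$ has a zero or pole along a prime $\varpi$ of $O$. Put $u=(1,t)$ and work over the discrete valuation ring $O[t]_{(\varpi)}$. We show that $Q_A(u)=\mu(n_u)^2$ is a square modulo $\varpi$. At a zero of $d$ this is clear, since $\mu=d\mu_{v_0}\equiv0$.

At a pole, let $w$ be the contraction of $v_0$ with $u$; it is nonzero modulo $\varpi$. Since $W$ is irreducible, we can act by $\Sp(U)(\Q)$ so that the component $w_3$ generates $W_3$. Acting by $\exp\mathfrak{g}_{-2}$, we can then make $w_1=0$. Now
\[
\omega(Yw,w)=\begin{cases}2\,\omega(Yw_3,w_{-1})&\text{if }Y\in\mathfrak{g}_{-2},\\ \omega(Yw_{-1},w_{-1})&\text{if }Y\in\mathfrak{g}_2,\\ 0&\text{if }Y\in\mathfrak{sl}_3.\end{cases}
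\]
By \eqref{eq:moment} and the integrality of $\mu$, the first line shows that $dw_{-1}$ is integral. The other two then show that $\mu(n_u)$ is orthogonal to $\mathfrak{g}_2\oplus\mathfrak{sl}_3$ modulo $\varpi$. So its reduction acts on $U^+$ by a scalar, and $Q_A(u)$ reduces to the square of that scalar.

Thus $Q_A$ is a square along a divisor of $S$. This is impossible, because squares of quadratic forms have codimension $2$ among binary quartics. So $d\in\Q^\times$. Let $\gamma$ act on $U^\pm$ by $(\sqrt d)^{\pm1}$. It acts on each $W_j$ by an odd power of $\sqrt d$, so $\sigma=\gamma v$ lies in $V(O)$. Finally $r(\sigma)=r(v)=(\ell,A)$.
\end{proof}

\subsection{Embedding the Selmer groups}

Let $Z\subset G\times B^\circ$ and $Z^\star\subset G^\star\times B^\circ$ be the stabilizers of the sections $\kappa$ and $r\kappa$. They are finite \'etale over $B^\circ$, of orders $16$ and $4$, and killed by $2$. Since they are commutative, every vector above $b$ has stabilizer $Z_b$ or $Z_b^\star$.

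\begin{theorem}\label{thm:param}
There are isomorphisms $Z\simeq P[2]$ and $Z^\star\simeq P^\vee[\hat\rho]$. For $b\in B^\circ(k)$ there are injections
\[
G(k)\backslash V_b(k)\hookrightarrow\HH^1(k,P_b[2]),\qquad G^\star(k)\backslash V_b^\star(k)\hookrightarrow\HH^1(k,P_b^\vee[\hat\rho]),
\]
functorial in $k$, under which $r$ corresponds to $\rho$. They have the following properties.
\begin{enumerate}
\item For $\cL\in\Paff_b(k)$, the class of $\sigma(\mathrm{Lax}(\cL))$ is the Kummer class of $\cL$.
\item A vector of $V_b^\star(k)$ has trivial class if and only if it is distinguished.
\item If $k$ is a local field, the images contain the Kummer images of $P_b(k)$. If $k=\Q$, they contain $\Sel_2P_b$ and $\Sel_{\hat\rho}P_b^\vee$.
\end{enumerate}
\end{theorem}

\begin{proof}
The pairs $(\gamma,\cL)$ with $\gamma\kappa(b)=\sigma(\mathrm{Lax}(\cL))$ form a $Z$-torsor $\cT$ over the family $\Paff$. By Lemma \ref{lem:theta} on the generic fibre and purity of the branch locus, it extends over the abelian scheme $P\to B^\circ$. Let $\cT_0$ be its restriction to the zero section. The torsor $\cT-\cT_0$ is trivialized along that section and $2Z=0$. It is therefore the pushout of $[2]\colon P\to P$ along a homomorphism $\varphi\colon P[2]\to Z$.

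We first determine the composite $\varphi^\star\colon P[2]\to Z^\star$ on a geometric fibre. Let $c_1,c_2,c_3$ be the fixed points of $\tau$ other than $\infty$. The three nontrivial characters of $Z^\star$ turn $\cT$ into the eigenline bundles $N_1,N_2,N_3$ of $A$ on $\Paff$. The eigenlines of $x$ on $I/yI$ are the fibres $\cL_{c_i}$. So for $\{i,j,l\}=\{1,2,3\}$, Proposition \ref{prop:lax} gives
\[
N_i\simeq N_j\otimes N_l^{-1}\simeq\bigl(\cL\mapsto\cL_{c_j}\otimes\cL_{c_l}^{-1}\bigr).
\]
The last bundle is the class of $c_j-c_l$ in $J/E=\Pic^0(P)$, which is killed by $\hat\rho=1-\tau$. It is nonzero: otherwise $c_j+c_l\sim c+\tau c$ for some point $c$, and $C$ would be hyperelliptic. By Lemma \ref{lem:theta}, the dual of $\varphi^\star$ is thus an isomorphism onto $P^\vee[\hat\rho]=\rho(P[2])$. So $\varphi^\star$ is surjective with kernel $P[\rho]$, and $\rho$ identifies $Z^\star$ with $P^\vee[\hat\rho]$.

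By Proposition \ref{prop:KR}, the geometric monodromy of $Z$ is the action of $\mathcal{W}$ on $\Lambda/2\Lambda$. The nonzero classes form two orbits: the $12$ classes of short coroots and the $3$ classes of long coroots. So there is only one proper nonzero stable subgroup, and it must be the kernel of $Z\to Z^\star$. The image of $\varphi$ is stable and is not contained in this kernel. Hence $\varphi$ is an isomorphism.

Define the class of $v\in V_b(k)$ to be that of the torsor $\{\gamma:\gamma\kappa(b)=v\}$, minus $\cT_{0,b}$. Do the same for $V^\star$, using $r\kappa$ and the pushout $\cT^\star$ of $\cT$ to $Z^\star$. By Galois descent this is injective on orbits. A class $\eta$ occurs if and only if $\eta+\cT_{0,b}$ becomes trivial in $\HH^1(k,G)$, and likewise for $G^\star$. Property 1 holds by construction.

The torsor $\cT^\star$ parametrizes similarities, up to scalars, between the triple of $r\kappa(b)$ and $(I/yI,H,x)$. This description makes sense on all of $P$, so it holds there by uniqueness of the extension. At $\cL=\cO$ the triple is $(k[x]/f,\lambda(aa'),x)$. Lemma \ref{lem:star} now gives Property 2.

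If $k$ is local, every coset of the open subgroup $2P_b(k)$ meets $\Paff_b(k)$. This gives the first half of Property 3. For the second, note that $\Sp_6$ and $\SL_2$ have trivial $\HH^1$. So the maps from $\HH^1(\Q,G)$ and $\HH^1(\Q,G^\star)$ to $\mathrm{Br}(\Q)$ have trivial kernel, and a locally trivial class in either set is trivial.
\end{proof}

Call a vector over $\Q_\nu$ \emph{soluble} if its invariants lie in $B^\circ$ and its class lies in the Kummer image. The Selmer groups are in bijection with the rational orbits that are soluble everywhere. The classes come from a torsor over $V^\circ$, and twisting the isogeny by this torsor gives a smooth proper family. A vector is soluble exactly when its fibre has a $\Q_\nu$-point. So solubility is locally constant on $V^\circ(\Q_\nu)$, and similarly for $V^\star$.

For $b\in B^\circ(\Q_\nu)$ we have
\begin{equation}\label{eq:ratio}
\frac{\#\{\text{soluble orbits in }V_b(\Q_\nu)\}}{\#Z_b(\Q_\nu)}=|2|_\nu^{-2},\qquad
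\frac{\#\{\text{soluble orbits in }V^\star_b(\Q_\nu)\}}{\#Z^\star_b(\Q_\nu)}=|2|_\nu^{-1}.
\end{equation}
The first formula holds because $P_b(\Q_\nu)$ is a compact commutative Lie group of dimension $2$. For the second, $\hat\rho$ is self-dual, so its Kummer image is its own annihilator under Tate duality. The Euler characteristic formula gives $\#\HH^1=|4|_\nu^{-1}(\#\HH^0)^2$; see \cite[I.2--I.3]{Milne}.

\section{Integral orbit representatives}\label{sec:int}

Give $(G,V)$ and $(G^\star,V^\star)$ their standard integral structures. In this section ``large $p$'' means larger than an absolute constant.

\subsection{Large primes}

\begin{proposition}\label{prop:int}
Let $p$ be large and $b\in B(\Z_p)\cap B^\circ(\Q_p)$. Then every soluble orbit in $V_b(\Q_p)$ or $V_b^\star(\Q_p)$ contains an integral vector.
\end{proposition}

\begin{proof}
The maps $\sigma$ and $r$ have coefficients in $\Z_p$. So it suffices to move a given $\cL\in P_b(\Q_p)$, modulo $2P_b(\Q_p)$, until Proposition \ref{prop:lax} applies over $\Z_p$. Let $\mathcal{C}$ be the quartic over $\Z_p$. It is a normal surface, and its smooth locus $\mathcal{C}^{\mathrm{sm}}$ omits finitely many closed points.

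\emph{Extending $\cL$.} Extend $\cL$ to a line bundle on $\mathcal{C}^{\mathrm{sm}}$. The special fibre is integral, so the pairing becomes perfect there after multiplication by a power of $p$. Push forward to $\mathcal{C}$. The resulting sheaf is reflexive, so it is flat with torsion-free special fibre, and $I$ is projective over $\Z_p[y]$. The form $H$ is perfect away from finitely many closed points, hence perfect. So $\cL$ is now a Hermitian sheaf. It stays Hermitian after twisting by $\tau c-c$ for $c\in\mathcal{C}^{\mathrm{sm}}(\Z_p)$.

\emph{Available twists.} Pull back the \'etale map $[2]$ on $\Pic^0_{\mathcal{C}/\Z_p}$ along $c\mapsto c-\infty$. On the special fibre of $\mathcal{C}^{\mathrm{sm}}$ this gives a tame \'etale cover of degree at most $64$, with a rational point above $\infty$. The component through that point is geometrically irreducible, and its genus and number of punctures are bounded. By Weil's bound and Hensel's lemma, the points $c\in\mathcal{C}^{\mathrm{sm}}(\Z_p)$ with $c-\infty\in2J_b(\Q_p)$ have more than $12$ distinct reductions. For these points, $\tau c-c\in2P_b(\Q_p)$.

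\emph{Removing sections.} Let $F$ be the special fibre of $\cL(2\infty)$, and $\mathcal{K}$ the dualizing sheaf. Suppose that $j=h^0(F)=h^1(F)$ is positive. Choose nonzero maps $s\colon\cO\to F$ and $s'\colon F\to\mathcal{K}$. The section $s's$ has at most $4$ zeros, and $\tau$ has at most $4$ fixed points. So we can choose $c$ as above such that, on the special fibre, $c\ne\tau c$ and $s's$ vanishes at neither point.

Then $h^0(F(-c))=j-1$, so $h^1(F(-c))=j$. By duality, $\Hom(F(-c),\mathcal{K})=\Hom(F,\mathcal{K})$. The subspace $\Hom(F(\tau c-c),\mathcal{K})$ does not contain $s'$. Hence twisting by $\tau c-c$ lowers $j$, and we repeat until $j=0$.
\end{proof}

\subsection{The remaining places}

\begin{lemma}\label{lem:compact}
Let $\nu$ be any place and $\cR_\nu\subset B(\Q_\nu)$ a bounded set. Some compact subset of $V(\Q_\nu)$ meets every $G(\Q_\nu)$-orbit above $\cR_\nu\cap B^\circ$. The same holds for $V^\star$.
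\end{lemma}

\begin{proof}
Each vector in question lies in a unique conjugate of $\mathfrak{c}$, which is therefore defined over $\Q_\nu$. These conjugates are the $\Q_\nu$-points of a homogeneous space, so they form finitely many $G(\Q_\nu)$-orbits \cite[III.4.4]{SerreGC}. On each conjugate the map $\pi$ is finite, so preimages of bounded sets are bounded. For $V^\star$, use the subspace of all $(\ell',A')$ with $A'$ commuting with $A$.
\end{proof}

\subsection{The case of squarefree discriminant}

\begin{lemma}\label{lem:sqfree}
Let $p$ be large. Let $v\in V^\star(\Z_p)$ have invariants $b\in B^\circ(\Q_p)$, with $p^2\nmid\disc f$. Then $v$ is soluble. If $\gamma\in G^\star(\Q_p)$ and $\gamma^{-1}v$ is integral, then $\gamma\in G^\star(\Z_p)$.
\end{lemma}

\begin{proof}
The ring $R=\Z_p[x]/f$ is a product of, say, $j$ discrete valuation rings. So $N(\Z_p)\simeq R$ as an $R$-module, with form $\lambda(\alpha aa')$ for some $\alpha\in R^\times$. The discriminant of $N$ prescribes the norm of $\alpha$ modulo squares. Since $R$ has odd rank, this leaves $2^{j-1}$ square classes. So at most $2^{j-1}$ orbits above $b$ contain integral vectors.

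By \eqref{eq:ratio} there are $\#Z_b^\star(\Q_p)=2^{j-1}$ soluble orbits, and by Proposition \ref{prop:int} they all contain integral vectors. Hence $v$ is soluble. Finally, if $\gamma^{-1}v$ is integral, then $\gamma N(\Z_p)$ is a self-dual fractional ideal of $R$, so it equals $R$.
\end{proof}

\section{Counting orbits}\label{sec:count}

A \emph{region} is a nonempty product $\cR=\prod_\nu\cR_\nu\subset B(\A)$, where $\A$ denotes the adeles. We require $\cR_\infty$ to be bounded and open with boundary of measure zero. We require each $\cR_p$ to be compact and open, and equal to $B(\Z_p)$ for almost all $p$. Let $X>0$ act by weighted scaling on the real component, and put $\cR(X)=B^\circ(\Q)\cap X\cR$. Then $\#\cR(X)\sim\vol(\cR)X^{28}$.

\begin{theorem}\label{thm:count}
For either representation, let $\mathcal{N}(X)$ be the number of rational orbits with invariants in $\cR(X)$ that are soluble everywhere and not distinguished. Then
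\[
\mathcal{N}(X)\le2\vol(\cR)X^{28}+o(X^{28}),
\]
with equality for $V^\star$.
\end{theorem}

In this section $(G,V,Z,\kappa)$ may also stand for $(G^\star,V^\star,Z^\star,r\kappa)$, except where we separate the two cases. Choose local Haar measures $d\gamma$ that give each $G(\Z_p)$ volume $1$ and whose product is the Tamagawa measure. In both cases $G(\Q)\backslash G(\A)$ has volume $2$ \cite{Ono}.

\subsection{Weights and measures}

By Proposition \ref{prop:int} and Lemma \ref{lem:compact}, there are lattices $p^{-e_p}V(\Z_p)$, with almost all $e_p=0$, that meet every soluble orbit above $\cR_p$. Let $\psi_p$ be their indicator functions. Let $\psi_\infty\geq0$ be continuous with compact support, and equal to $1$ on a neighbourhood of the compact set given by Lemma \ref{lem:compact}. Define
\[
\Phi_\nu(v)=\psi_\nu(v)\Big/\int_{G(\Q_\nu)}\psi_\nu(\gamma^{-1}v)\,d\gamma
\]
if $v$ is soluble with invariants in $\cR_\nu$, and $\Phi_\nu(v)=0$ otherwise.

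The denominators are bounded below, by $1$ if $\nu$ is finite. They are continuous because $G$ acts properly on $V^\circ$. So each $\Phi_\nu$ is bounded, has compact support and is continuous almost everywhere, and $\Phi_p\le\psi_p$. Put $\Phi=\prod_\nu\Phi_\nu$. Let $\Phi^Y\ge\Phi$ be obtained by replacing $\Phi_p$ with $\psi_p$ for $p>Y$.

\begin{lemma}\label{lem:mass}
As $Y\to\infty$, the integral $\int_{V(\A)}\Phi^Y$ decreases to $\int_{V(\A)}\Phi=\vol(\cR)$.
\end{lemma}

\begin{proof}
Under $(\gamma,b)\mapsto\gamma\kappa(b)$, the volume form of $V$ pulls back to $c(b)$ times the product of the volume forms of $G$ and $B$. Here $c$ is a nonzero polynomial of weight $28-28=0$, so $c\in\Q^\times$. Over $B^\circ$ this map is a $Z$-torsor. If we use the Haar measures given by the volume form of $G$, a change of variables therefore gives
\[
\int_{V(\Q_\nu)}\Phi_\nu=|c|_\nu\int_{\cR_\nu}\frac{\#\{\text{soluble orbits above }b\}}{\#Z_b(\Q_\nu)}\,db .
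\]
Our Haar measures differ from these by constants with product $1$. Now apply \eqref{eq:ratio} and the product formula.
\end{proof}

For a function $\Psi$ on $V(\A)$, put
\[
\Sigma_X(\Psi,\gamma)=\sum_v\#Z_{\pi(v)}(\Q)\,\Psi(X^{-1}\gamma^{-1}v),
\]
summed over the $v\in V^\circ(\Q)$ that are not distinguished. The orbit map of such a $v$ is finite. So for almost all $p$, the vector $\gamma^{-1}v$ is integral exactly when $\gamma\in G(\Z_p)$. The integral of $\Phi(X^{-1}\gamma^{-1}v)$ over $G(\A)$ is thus the product of the local integrals. It is $1$ if the orbit of $v$ is counted by $\mathcal{N}(X)$, and $0$ otherwise. Unfolding gives
\begin{equation}\label{eq:unfold}
\mathcal{N}(X)=\int_{G(\Q)\backslash G(\A)}\Sigma_X(\Phi,\gamma)\,d\gamma .
\end{equation}

\subsection{Cutting off the cusp}

\begin{proposition}\label{prop:cusp}
The functions $X^{-28}\Sigma_X(\Phi,\cdot)$, for $X\ge1$, are bounded by a single integrable function on $G(\Q)\backslash G(\A)$.
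\end{proposition}

\begin{proof}
By reduction theory \cite[Chapters 4--5]{PR}, we may take $\gamma$ in a Siegel set. Then $\gamma=t\gamma'$, with $t$ in the positive chamber of the real split torus and $\gamma'$ in a fixed compact set. The vectors that contribute lie in a fixed lattice, and in $Xt$ times a fixed box.

For $V^\star$, the five coefficients of $Q_A$ are $O(X^4e^{js})$, where $j=0,\pm2,\pm4$ and $s\ge0$ is the coordinate of $t$. The coefficient with $j=-4$ is nonzero, because $Q_A$ has no rational root. So if any vector contributes, all sides of the box are $\gg1$, and it contains $O(X^{28})$ lattice points.

For $V$, the chamber has coordinates $x_1\ge x_2\ge x_3\ge0$ and $s\ge0$. The Haar measure has density $O(e^{-\delta-2s})$, where $\delta=6x_1+4x_2+2x_3$. Let $\chi$ run over the weights $\pm x_i$ and $\pm x_1\pm x_2\pm x_3$ of $W$, and put
\[
F(z)=\sum_\chi\max(\chi-z,0).
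\]
Write $v=(w_+,w_-)$ with $w_\pm\in W$. Scale and label the coordinates so that the $\chi$-coordinate of $w_\pm$ is an integer of size at most $e^{L\mp s-\chi}$, where $L=\log X+O(1)$. The number of such vectors is
\begin{equation}\label{eq:box}
O\bigl(X^{28}e^{F(L-s)+F(L+s)}\bigr).
\end{equation}

Put $a=\min_\chi|\chi|=\min(x_3,|x_1-x_2-x_3|)$ and $a'=\max(x_2,x_1-x_2-x_3)$, so that $a\le a'\le x_1$. If any vector contributes, then
\begin{equation}\label{eq:constraints}
L-s\ge a,\qquad L+s\ge a'.
\end{equation}
Indeed, if $L-s<a$, then $w_+$ is supported where $\chi<0$. Every homogeneous $\Sp_6$-invariant of positive degree then vanishes at $w_+$. By \eqref{eq:moment}, an outer coefficient of $Q_A$ is such an invariant, so $v$ is distinguished.

If $L+s<x_2$, then $v$ vanishes on all $\chi$ that are positive at $(1,1,0)$. If $L+s<x_1-x_2-x_3$, the same holds for $(1,0,0)$. In either case the closure of the orbit of $v$ contains a vector fixed by a nontrivial cocharacter. This contradicts Proposition \ref{prop:mu}, and \eqref{eq:constraints} follows.

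We claim that throughout the chamber
\begin{equation}\label{eq:convex}
F(a)+F(a')+a-a'\le\delta-x_1/2 .
\end{equation}
The planes $x_1=x_2+x_3$, $x_1=x_2+2x_3$ and $x_1=2x_2+x_3$ cut the chamber into four cones. On each of them $a$ and $a'$ are linear, so the left side is convex and homogeneous. It is enough to check the six extreme rays. At the generators listed below, $a'=1$.
\[
\begin{array}{c|cccccc}
(x_1,x_2,x_3)&(1,0,0)&(1,1,0)&(1,1,1)&(2,1,0)&(2,1,1)&(3,1,1)\\\hline
a&0&0&1&0&0&1\\
F(a)&5&6&2&11&12&10\\
F(a')&0&2&2&5&6&10\\
\delta&6&10&12&16&18&24
\end{array}
\]
This proves \eqref{eq:convex}.

Let $z=\min(L-s,a')$. The largest weight is at least $a'$, so $F(L-s)\le F(z)\le F(a)-(z-a)$. By \eqref{eq:constraints} we also have $F(L+s)\le F(a')$ and $a'-z\le\min(2s,x_1)\le\frac32s+\frac14x_1$. With \eqref{eq:convex}, these give
\[
F(L-s)+F(L+s)\le(\delta+2s)-x_1/4-s/2 .
\]
The right side does not involve $X$, and $e^{-x_1/4-s/2}$ is integrable over the chamber. The proposition follows from \eqref{eq:box}.
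\end{proof}

\subsection{End of the count}

The lower bound uses the following estimate \cite[Theorem 2.13]{BS}.

\begin{proposition}[Bhargava--Shankar]\label{prop:BS}
Consider the $\mathrm{GL}_2(\Z)$-classes of irreducible integral binary quartic forms with $\max(|I|^3,J^2/4)<D$ whose discriminant is divisible by $p^2$ for some prime $p>Y$. As $D\to\infty$, the upper limit of their number divided by $D^{5/6}$ is $O(1/\log Y)$, with an absolute implied constant.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Fix $\gamma$ and $Y$. The expression $X^{-28}\sum_{v\in V(\Q)}\Phi^Y(X^{-1}\gamma^{-1}v)$ is a Riemann sum, and tends to $\int\Phi^Y$.

The fibres of $V^\circ\to B^\circ$ are geometrically connected, so $Z$ has the same monodromy over both spaces. This monodromy fixes no nonzero element. Hence the vectors with $Z_{\pi(v)}(\Q)\ne0$ form a thin set, which has density zero by Hilbert irreducibility \cite[Chapter 13]{SerreMW}. (For $V^\star$ the condition involves only $A$.) It follows that
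\[
\limsup_{X\to\infty}X^{-28}\Sigma_X(\Phi,\gamma)\le\int\Phi^Y .
\]
Let $Y\to\infty$ and use Lemma \ref{lem:mass}. Proposition \ref{prop:cusp} allows us to apply the reverse Fatou lemma to \eqref{eq:unfold}, which gives the upper bound.

For the lower bound in $V^\star$, let $\Sigma'_X$ be the part of $\Sigma_X$ where $Q_A$ is irreducible over $\Q$. Reducible quartics are also thin, so Fatou's lemma gives
\[
\liminf_{X\to\infty}X^{-28}\int\Sigma'_X(\Phi^Y,\gamma)\,d\gamma\ge2\int\Phi^Y\ge2\vol(\cR).
\]
For large $Y$, Lemma \ref{lem:sqfree} shows that a vector contributes to $\Sigma'_X(\Phi^Y-\Phi,\gamma)$ only if $p^2\mid\disc f$ for some $p>Y$.

The group $\PGL_2$ has class number one, so we may integrate this difference over $\PGL_2(\Z)\backslash\PGL_2(\Real)$. Unfolding bounds the integral by $4$ times the number of $\PGL_2(\Z)$-orbits of such vectors in a fixed lattice, with $Q_A$ irreducible and invariants in $X\cR_\infty$. There are $O(X^8)$ choices of $\ell$. After clearing denominators, Proposition \ref{prop:BS} applies to $Q_A$ with $D$ a constant times $X^{24}$. So the integral is $O(X^{28}/\log Y)+o(X^{28})$. Letting $Y\to\infty$ completes the proof.
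\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

The set $\mathcal{F}_{<X}$ is a disjoint union of sets $\cR(X)$ for finitely many fixed regions $\cR$. So it suffices to average over $\cR(X)$.

\begin{proof}[Proof of Theorem \ref{thm:rho}]
By Theorem \ref{thm:param}, the nonzero elements of $\Sel_{\hat\rho}P_b^\vee$ correspond to the orbits in $V_b^\star(\Q)$ that are soluble everywhere and not distinguished. By Theorem \ref{thm:count}, the average of $\#\Sel_{\hat\rho}P_b^\vee$ over any region is $1+2=3$.

The map $b\mapsto\hat b$ is a homogeneous automorphism of $B$ over $\Q$ that preserves $B^\circ$. So the preimage $\cR'$ of $\cR$ is again a region, and $\cR'(X)$ maps bijectively onto $\cR(X)$. By Lemma \ref{lem:bigonal}, $\Sel_\rho P_{\hat b}\simeq\Sel_{\hat\rho}P_b^\vee$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Since $[2]=\hat\rho\rho$, the sequence
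\[
\Sel_\rho P_b\longrightarrow\Sel_2P_b\longrightarrow\Sel_{\hat\rho}P_b^\vee
\]
is exact. By Theorem \ref{thm:rho}, the kernel of the second map has average size at most $3$. By Theorem \ref{thm:param}, the elements outside the kernel correspond to the orbits in $V_b(\Q)$ that are soluble everywhere and not distinguished. By Theorem \ref{thm:count}, there are at most $2$ of these on average. The total is at most $5$.
\end{proof}

\end{document}
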